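\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{proposition}{Proposition}

\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\ones}{\mathbf 1}
\newcommand{\Ot}{\widetilde O}
\newcommand{\hnu}{\hat\nu}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rej}{rej}
\DeclareMathOperator{\cost}{cost}
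\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Viol}{Viol}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\poly}{poly}

\title{The Optimal Polynomial Loss from Testing to Distance Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A tester separates the graphs that have a property from those that are far
from it. An estimator has the harder job of approximating the distance of
every graph. Carenini and Seth recently showed that, in the dense graph model,
a tester can always be turned into an estimator at polynomial cost.

We determine the exponent of this polynomial. From an $\varepsilon$-tester
that inspects $s$ vertices, we obtain an $\varepsilon$-estimator that inspects
$\Ot(s^6/\varepsilon^8)$ vertices and makes $\Ot(s^9/\varepsilon^{12})$
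queries. The previous exponents of $s$ were $24$ and $48$. Both new exponents
are optimal: there are properties testable with $\Ot(q)$ queries for which
estimation to accuracy $1/\operatorname{polylog}q$ requires $\Omega(q^6)$
vertices and $\Omega(q^9)$ queries.
\end{abstract}

\section{Introduction}

\subsection{Testing in the dense graph model}

In the dense graph model of Goldreich, Goldwasser and Ron~\cite{GGR}, an
algorithm is told the order $n$ of a graph $G$ and learns about $G$ by asking
whether chosen pairs are edges. The distance $d(G,J)$ between two graphs on
the same vertex set is the fraction of the $\binom n2$ pairs on which they
differ. For a \emph{property} $\cP$, that is, an isomorphism-closed class of
graphs, $\dist(G,\cP)$ is the least distance from $G$ to a member of $\cP$.
It is $1$ if $\cP$ has no member of order $n$.

An \emph{$\varepsilon$-tester} accepts members of $\cP$ and rejects graphs
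with $\dist(G,\cP)\ge\varepsilon$, in each case with probability at least
$2/3$. We measure an algorithm in two ways, both in the worst case over all
$n$. Its \emph{query complexity} is the number of pairs it queries, and its
\emph{sample complexity} is the number of vertices that occur in those pairs.
The second is at most twice the first. Algorithms may be adaptive, and running
time is not counted. A property is \emph{testable} if it has an
$\varepsilon$-tester of finite query complexity for every $\varepsilon>0$.

\subsection{Distance estimation and previous bounds}

An \emph{$\varepsilon$-estimator} returns $\dist(G,\cP)$ up to an additive
error $\varepsilon$ with probability at least $2/3$. This task was introduced
by Parnas, Ron and Rubinfeld~\cite{PRR}. For properties of strings it can be
far harder than testing~\cite{FF,BFLR}. For dense graphs, Fischer and
Newman~\cite{FN} converted every tester into an estimator, with a tower-type
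loss. Better bounds for hereditary properties were studied
in~\cite{HKLLS,FR}, and Gishboliner, Kushnir and Shapira~\cite{GKS} reduced
the general loss to a double exponential; see also the survey~\cite{GS}.
Carenini and Seth then made the loss polynomial.

\begin{theorem}[Carenini--Seth~\cite{CS}]\label{thm:cs}
A property with an $(\varepsilon/100)$-tester making $q\ge1$ queries has an
$\varepsilon$-estimator making $\poly(q,1/\varepsilon)$ queries.
\end{theorem}

Tracing the parameters of their proof, a tester of sample complexity $s$ gives
an estimator that uses $\Ot(s^{24}\varepsilon^{-12})$ vertices and
$\Ot(s^{48}\varepsilon^{-22})$ queries on large graphs. We are not aware of an
earlier lower bound on these exponents.

\begin{problem}[The size of the loss]\label{prob}
Let $q(\varepsilon)$ be the complexity of $\varepsilon$-testing a property.
For which exponents $a$ is there a universal bound
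$q(c\varepsilon)^a\poly(1/\varepsilon)$, with $c\in(0,1]$ constant, on the
complexity of $\varepsilon$-estimating its distance?
\end{problem}

\subsection{Our main results}

We answer Problem~\ref{prob} for both measures of complexity.

\begin{theorem}[Upper bound]\label{thm:main}
Let $0<\varepsilon<1$. If $\cP$ has an $\varepsilon$-tester of sample
complexity at most $s\ge1$, then it has a non-adaptive $\varepsilon$-estimator
of sample complexity $\Ot(s^6\varepsilon^{-8})$ and query complexity
$\Ot(s^9\varepsilon^{-12})$. Here $\Ot$ hides an absolute constant and an
absolute power of $\log(2s/\varepsilon)$.
\end{theorem}

The tester may be adaptive and have two-sided error, and it is needed only at
proximity $\varepsilon$ itself.

\begin{theorem}[Lower bound]\label{thm:lower}
There is an absolute constant $C$ such that, for every sufficiently large $q$,
there are a graph property $\cP$ and an $\varepsilon\ge(\log q)^{-C}$ for which
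\begin{enumerate}[label=(\roman*)]
\item for every $\eta\in(0,1)$, $\cP$ has an $\eta$-tester making at most
$q\,(\eta^{-1}\log q)^C$ queries;
\item every $\varepsilon$-estimator for $\cP$ has sample complexity
$\Omega(q^6)$ and query complexity $\Omega(q^9)$.
\end{enumerate}
\end{theorem}

Taking $\eta=c\varepsilon$ and combining the two theorems gives the following.

\begin{corollary}
The infimum of the admissible exponents in Problem~\ref{prob} is $9$ for query
complexity and $6$ for sample complexity.
\end{corollary}

We do not determine the best powers of $1/\varepsilon$ or of the logarithms,
and we do not prove Theorem~\ref{thm:lower} for a constant $\varepsilon$.

\section{Main ideas and comparison with previous approaches}

\subsection{Previous approaches: describing the whole repair}

The proofs in~\cite{FN,HKLLS,GKS} describe a repaired graph by a regular or
weakly regular partition. Carenini and Seth~\cite{CS} instead express the
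distance as the minimum of an edit cost plus a rejection penalty. They encode
a near-optimal repair by vertex labels of $O(s^6\varepsilon^{-2})$ bits and
apply the subsampling theorem for constraint satisfaction problems of
Bernasconi et al.~\cite{BCCFM}. Both the encoding and the subsampling lose
large powers of $s$.

We keep their objective, and in Lemma~\ref{lem:edges} we use their edge
derivatives of the tester. We do not encode the whole repair, and we do not
use~\cite{BCCFM}.

\subsection{Our approach}

\paragraph{Adding one vertex at a time.}
Take an optimal repair $X$ of a sample, and give one new vertex its best
possible row of adjacencies. Greedy steps of this kind are familiar from dense
optimization~\cite{GGR,MS}. The optimum hardly grows if a fresh vertex can do
about as well as a sampled one. We prove that the value of the best row can be
read off from a \emph{sketch} of $X$ of about $s^6$ bits. A sample compression
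argument~\cite{LW} then shows that about $s^6$ vertices suffice.

\paragraph{Certifying a row on a pool.}
The sketch stores $X$ on a random \emph{pool} of about $s^3$ vertices. A good
row on the pool need not extend, because it can overfit the pool. We show that
it is enough to find a full row that agrees with it on certain linear tests
anchored in the pool. The proof combines an $\varepsilon$-net
argument~\cite{HW} with a forward--backward martingale decomposition in the
style of Lyons and Zheng~\cite{LZ}. By duality, the existence of such a row is
decided by averages, over all vertices, of explicit functions.

\paragraph{Storing averages at several scales.}
These averages are needed to accuracy about $s^{-2}$. Evaluating one of the
functions to accuracy $\gamma$ takes about $s/\gamma$ bits per vertex, and at
that accuracy there are about $2^{s/\gamma}$ functions. As in multilevel Monte
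Carlo~\cite{Giles}, we estimate only the differences between consecutive
scales. Scale $\gamma$ needs $(s/\gamma)\,\gamma^2s^4$ vertices, so every scale
costs about $s^6$ bits. Finally, about $s^3$ queries per sampled vertex
determine the optimum of the sample.

\paragraph{Why six and nine are necessary.}
A sample of $s$ vertices contains $s^3$ triples. This lets a tester check,
on average, a separate proof of length $p\approx s^3$ in the row of each
vertex. Such a proof can certify a claim about one line of a $p\times p$ table
stored elsewhere in the graph. We let each of $p^2$ vertices assert an equation
about the table, and hide each equation so that it takes $\Omega(p)$ queries
to read. Erasing the proofs changes few pairs, but it forces an estimator to
read $\Omega(p^2)$ equations.

Erasing a PCP of proximity is the idea of Fischer and Fortnow~\cite{FF}, and
combining it with secret sharing appears in~\cite{BFLR}. Reading a table
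through a proof of one line resembles the Merlin--Arthur protocol of Aaronson
and Wigderson~\cite{AW}. Catching a sparse constraint by chance is an instance
of birthday repetition~\cite{AIM}.

\section{Preliminaries}

We treat graphs as symmetric $0/1$ matrices with zero diagonal. For a tuple
$\mathbf v$ of vertices, possibly with repetitions, $G[\mathbf v]$ is the graph
on the positions of $\mathbf v$ with entries $G(v_a,v_b)$. We write $\nu(g)$
for the integral of $g$ against a measure $\nu$, and $\nu^k$ for the product
measure. The map $\clip_I$ sends a number to the nearest point of the interval
$I$, and $\Var_e$ denotes variance in the variable $e$ with all others fixed.

If $g$ has $k$ arguments, then $\bar g$ is the function of $2k$ arguments
obtained by averaging $g$ over all ordered $k$-subtuples. It is symmetric, and
on independent identically distributed arguments it has the same mean as $g$.
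The first lemma says that it also has bounded total influence.

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $d\in\{1,2\}$, and let $\xi_e$, $e\in\binom{[2k]}d$, be independent random
variables. For each $I\in\binom{[2k]}k$, let $g_I$ be a bounded function of
$(\xi_e)_{e\subseteq I}$. Then
\[
\sum_e\E\Var_e\bigl(\E_Ig_I\bigr)\le\tfrac12\,\E_I\E\,g_I^2 .
\]
In particular, if $\bar g$ is given independent arguments, $j$ of which have
the same law, then each of those $j$ satisfies
$\E\Var_e\bar g\le\frac1{2j}\E\,\overline{g^2}$.
\end{lemma}
\begin{proof}
Let $g_I=\sum_Hg_{I,H}$ be the orthogonal decomposition of~\cite{ES}, where
$H$ runs over sets of indices $e$. The left side equals
$\sum_H|H|\,\E(\E_Ig_{I,H})^2$. Suppose that $H$ covers $j\ge1$ points. Then
$g_{I,H}=0$ unless $I$ contains those points, which has probability at most
$2^{-j}$. By Cauchy--Schwarz, $(\E_Ig_{I,H})^2\le2^{-j}\E_Ig_{I,H}^2$. Now use
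$|H|\le\binom jd\le2^{j-1}$ and sum over $H$. The last claim follows from
symmetry and Jensen's inequality.
\end{proof}

Call a function $f$ of $k$-vertex graphs a \emph{smooth rule} if $k\ge4$ is
even and $f$ is the average, over ordered tuples of $k/2$ distinct vertices, of
a $[0,1]$-valued function of the induced graph. Such an $f$ is invariant under
isomorphism, and Lemma~\ref{lem:smooth} gives two further properties.
\begin{enumerate}[label=(S\arabic*)]
\item For any graph $X$ and independent uniform vertices $b_0,\dots,b_k$,
\[
\E\bigl(f(X[b_0,b_2,\dots,b_k])-f(X[b_1,b_2,\dots,b_k])\bigr)^2\le1/k .
\]
\item If the edges of $J$ are independent, then
$\sum_e\E\Var_ef(J)\le1/2$.
\end{enumerate}
Given $f$, let $\rej(J)=\E f(J[\mathbf v])$, where $\mathbf v$ is a uniform
tuple of $k$ distinct vertices. Following~\cite{CS}, put
\[
M(G)=\min_J\{d(G,J)+2\rej(J)\}.
\]
Once chosen, the same $f$ is used to define $M$ on graphs of every order.

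\begin{proposition}[cf.~\cite{GT,CS}]\label{prop:normal}
Under the hypothesis of Theorem~\ref{thm:main}, there is
$k=O(s\log(2/\varepsilon))$ with the following property. For every $n\ge k$
such that $\cP$ has a member of order $n$, there is a smooth rule on $k$
vertices for which every $n$-vertex graph $G$ satisfies
$\dist(G,\cP)-\varepsilon\le M(G)\le\dist(G,\cP)+\varepsilon/4$.
\end{proposition}
\begin{proof}
Reduce the error of the tester to $\varepsilon/8$ by repetition. After a random
relabeling of the input, it can be simulated from the graph induced by a
uniform tuple of $k/2$ distinct vertices~\cite{GT}. Let $f$ be the smooth rule
obtained from its conditional rejection probability. A nearest member of $\cP$
gives the upper bound. If $\dist(J,\cP)<\varepsilon$, then
$d(G,J)\ge\dist(G,\cP)-\varepsilon$. Otherwise $2\rej(J)\ge1$. This gives the
lower bound.
\end{proof}

We use Bernstein's inequality in a form that absorbs the variance into the mean.

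\begin{fact}\label{fact:bern}
Let $(A_i,Q_i)$, $i\le r$, be independent copies of a pair with
$A^2\le Q\le1$. Let $0<\eta\le1/20$, $|c|\le20$ and $\gamma>0$. With
probability at least $1-2e^{-\eta\gamma r/4}$,
\[
\E[A+(c-1)\eta Q]-\gamma\le\frac1r\sum_i(A_i+c\eta Q_i)
\le\E[A+(c+1)\eta Q]+\gamma .
\]
\end{fact}
\begin{proof}
Put $a=A+c\eta Q$ and $\theta=\eta/4$. Then $a^2\le4Q$, so
$e^{\pm\theta a}\le1\pm\theta a+\theta^2a^2\le1+\theta(\pm a+\eta Q)$. Take
expectations and apply Markov's inequality to the product of $r$ copies.
\end{proof}

\section{Proofs}

\subsection{The row problem, tests, and the pool}

Fix a smooth rule $f$ on $k$ vertices, an accuracy $\delta\in(0,1)$, and a graph
$X$ on $[m]$, where $m$ is large. Put $\ell=\ln m$. Until
Section~\ref{sec:lower}, $\Ot$ hides powers of $\ell$. \emph{With high
probability} means with failure probability at most $m^{-c}$, for an absolute
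constant $c$ that we may take as large as needed.

Let $\mu$ be uniform on $[m]$ and let $\cZ=[m]\times\{0,1\}$. A \emph{row} is a
probability measure $\nu$ on $\cZ$ with first marginal $\mu$. It gives, for each
$b$, the probability that a new vertex is joined to $b$. A vector
$x\in\{0,1\}^m$ defines a row $\nu_x$ in the obvious way. For
$z_a=(b_a,x_a)\in\cZ$, set
\[
h(z_1,\dots,z_k)=f(X')-f(X[b_1,\dots,b_k])\in[-1,1],
\]
where $X'$ is $X[b_1,\dots,b_k]$ with the pair $1a$ reset to $x_a$ for every
$a\ge2$. If the new vertex has adjacencies $y\in\{0,1\}^m$ in the input, its
objective is
\[
\Psi_y(\nu)=\cost_y(\nu)+k\,\nu^k(h),\qquad
\cost_y(\nu)=\int|x-y_b|\,d\nu(b,x).
\]
Let $H(y)=\min_\nu\Psi_y(\nu)$, the minimum being over rows. The next
proposition is the core of the upper bound.

\begin{proposition}[Sketch]\label{prop:sketch}
There is an absolute constant $C$ such that the following holds whenever
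$m\ge\Sigma:=\ell^Ck^6\delta^{-6}$. One can associate with $X$ a random string
$\Theta$ of at most $\Sigma$ bits. A rule that does not depend on $X$ computes a
number $\widehat H_\Theta(y)$ from $\Theta$ and at most $\Sigma$ coordinates of
$y$, which are listed in $\Theta$. For any fixed $x,y\in\{0,1\}^m$, with
probability at least $1-1/m$,
\begin{equation}\label{eq:sketch}
H(y)-C\delta\le\widehat H_\Theta(y)
\le\Psi_y(\nu_x)+\delta k\,\nu_x^k(h^2)+C\delta .
\end{equation}
\end{proposition}

Its proof occupies this subsection and the next two. We use absolute constants
$C_0,C_1,C_2$, each chosen large in terms of the earlier ones, and choose $C$
last. Set
\[
K=2k,\quad\eta=\frac{\delta}{100\ell},\quad\Lambda=\frac{C_1k^2}\eta,\quad
\alpha=\frac\delta\Lambda,\quad t=8\lceil\ell^{C_2}k^3\delta^{-3}\rceil .
\]
The hypothesis on $m$ gives $m\ge t^2$. A \emph{scale} is a power of two in
$[1/m,2]$. For a real number $\phi\le2$, summing over scales gives
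\begin{equation}\label{eq:dyadic}
\phi_+\le\frac2m+\sum_\gamma\gamma\,\ones[\phi\ge\gamma],\qquad
\sum_\gamma\gamma\,\ones[\phi\ge\gamma/2]\le4\phi_+ .
\end{equation}

For $u:\cZ\to[-1,1]$, write $u^{[c]}=u+c\eta u^2$. For a distribution $\pi$ on
such functions, write $\pi^{[c]}=\E_{u\sim\pi}u^{[c]}$. At scale $\gamma$, we
say that $\pi_1$ and $\pi_2$ are \emph{$a$-close at $b\in[m]$} if
\[
\pi_1^{[c]}(b,x)\le\pi_2^{[c+a]}(b,x)+a\gamma
\quad\text{and}\quad
\pi_2^{[c]}(b,x)\le\pi_1^{[c+a]}(b,x)+a\gamma
\]
for both values of $x$ and all integers $c\in[-20,20-a]$. The parameter $a$
satisfies the triangle inequality. By Fact~\ref{fact:bern}, the empirical
distribution of $r_\gamma=\lceil C_0\ell/(\eta\gamma)\rceil$ draws from $\pi$
is, with high probability, $1$-close to $\pi$ at every $b$.

The \emph{pool} $T$ is a list of $t$ independent samples from $\mu$, and $\mu_T$
is its empirical distribution. The next lemma records two ways in which the
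pool represents $[m]$. Both hold for all $\pi$ at once, so $\pi$ may be chosen
after the pool.

\begin{lemma}[Pool]\label{lem:pool}
Let $\cF$ be a finite family of functions $\cZ\to[-1,1]$, fixed before $T$, and
let $D=\ell+\log|\cF|$. With high probability, all distributions $\pi,\pi'$ on
$\cF$ satisfy the following.
\begin{enumerate}[label=(\alph*)]
\item If $\pi,\pi'$ are $2$-close at every $b\in T$ at some scale $\gamma$, then
they are $6$-close at that scale outside a set of $\mu$-measure
$\Ot(D/(\eta\gamma t))$.
\item There are $t/8$ entries of $T$, each with a label in $\{0,1\}$, whose
uniform distribution $\rho$ satisfies
$\E_{u\sim\pi}\rho(u)\ge\E_{u\sim\pi}\nu(u-u^2/\ell)-\Ot(D/t)$ for every row
$\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a fixed class $\mathcal E$ of subsets of $[m]$, Chernoff's bound gives, with
high probability,
\begin{equation}\label{eq:net}
\mu(E)\le2\mu_T(E)+O\bigl((\ell+\log|\mathcal E|)/t\bigr)
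\qquad\text{for all }E\in\mathcal E.
\end{equation}

(a) Choose lists of $r_\gamma$ functions whose empirical distributions are
$1$-close everywhere to $\pi$ and to $\pi'$. The set where these two empirical
distributions are not $4$-close misses $T$, and it belongs to a fixed class of
at most $|\cF|^{2r_\gamma}$ sets. Apply~\eqref{eq:net}.

(b) In this part only, replace $\eta$ by $1/(2\ell)$, so that
$u^{[-2]}=u-u^2/\ell$. Put $\psi_c(b)=\max_x\pi^{[c]}(b,x)$, and let $\theta$ be
the $(t/8)$-th largest value of $\psi_0$ on $T$. Fix a scale $\gamma$. By
Fact~\ref{fact:bern}, some list of $\Ot(1/\gamma)$ functions has an empirical
distribution $\tilde\pi$ for which $\tilde\psi(b)=\max_x\tilde\pi^{[-1]}(b,x)$
satisfies $\psi_{-2}-\gamma/4\le\tilde\psi\le\psi_0+\gamma/4$. Therefore
\[
\{\psi_{-2}\ge\theta+\gamma\}\subseteq\{\tilde\psi\ge\theta+3\gamma/4\}
\subseteq\{\psi_0\ge\theta+\gamma/2\}.
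\]
Each list has at most $m+1$ superlevel sets, so~\eqref{eq:net} applies to the
middle set with error $\Ot(D/(\gamma t))$. Multiply by $\gamma$, sum over
scales and use~\eqref{eq:dyadic}. This gives
\[
\mu(\psi_{-2})\le\theta+8\mu_T\bigl((\psi_0-\theta)_+\bigr)+\Ot(D/t).
\]
The first two terms on the right add up to the mean of $\psi_0$ over its $t/8$
largest entries in $T$. Give those entries their maximizing labels, and note
that $\nu(\pi^{[-2]})\le\mu(\psi_{-2})$ for every row $\nu$.
\end{proof}

Part (b) lets us move a function of many vertices into the pool, one argument
at a time. Smoothing keeps the total multiplicative loss bounded.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $\cG$ be a finite family of functions $\cZ^K\to[0,1]$, fixed before $T$.
Let $S$ be a list of $\lceil C_0k\ell\rceil$ independent uniform entries of
$T$. With high probability over $T$, every $g$ in the convex hull of $\cG$ and
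every row $\nu$ satisfy
\[
\nu^K(g)\le2\,\E_S\max_{\omega\in(S\times\{0,1\})^K}g(\omega)
+\Ot\bigl(k(k+\log|\cG|)/t\bigr).
\]
\end{lemma}
\begin{proof}
Let $\cF$ consist of the functions
$z\mapsto\bar g_0(z,\omega)-\bar g_0(z_0,\omega)$ with $g_0\in\cG$,
$\omega\in\cZ^{2K-1}$ and $z_0\in\cZ$. Then
$\log|\cF|\le\log|\cG|+O(k\ell)$. Let $\beta$ be the error term in
Lemma~\ref{lem:pool}(b) for this family.

Write $g=\E g_0$ for a random $g_0\in\cG$. We choose measures
$\rho_{2K},\dots,\rho_1$ in this order, and let $A_j$ be the mean of $\bar g$
under $\nu^j\times\rho_{j+1}\times\dots\times\rho_{2K}$. Thus
$A_{2K}=\nu^K(g)$. To choose $\rho_j$, draw $g_0$, and draw a tuple from this
product measure. Call its $j$-th coordinate $z_0$ and the remaining coordinates
$\omega$. This defines a random $u\in\cF$ with $\E\,\nu(u)=0$. Since
$g_0^2\le g_0$, Lemma~\ref{lem:smooth} gives $\E\,\nu(u^2)\le A_j/j$. Let
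$\rho_j$ be the measure supplied by Lemma~\ref{lem:pool}(b). Then
\[
A_{j-1}-A_j=\E\,\rho_j(u)\ge-\frac{A_j}{j\ell}-\beta .
\]
As $\sum_{j\le2K}1/j\le\ell/2$, we obtain $A_0\ge\frac12\nu^K(g)-2K\beta$.

Finally, split $S$ into $2K$ nearly equal groups. From group $j$ take the first
entry that is among the $t/8$ entries chosen for $\rho_j$, with its label. With
high probability every group has such an entry, and conditionally on this the
resulting tuple has law $\rho_1\times\dots\times\rho_{2K}$. Hence
$A_0\le\E_S\max_\omega g(\omega)+1/m$.
\end{proof}

\subsection{Comparing a row with a labeling of the pool}

A \emph{test} is the zero function or a function
\[
u(z)=\pm\tfrac12\bigl(\bar g(z,\omega)-a\bigr),\qquad
g\in\{h,h^2\},\quad\omega\in\cZ^{K-1},\quad a\in\tfrac1m\mathbb Z\cap[-1,1].
\]
We call $\omega$ its \emph{anchor}, and we identify a test with its description
$(\pm,g,\omega,a)$. The set $\cU$ of tests has $\log|\cU|=O(k\ell)$. For a list
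$S$ of vertices, $\cU(S)$ consists of zero and the tests whose anchor uses only
vertices of $S$. For $u\in\cU(S)$, the value $u(b,x)$ is determined by $x$, by
$X[S]$, and by the entries of $X$ between $b$ and $S$.

A \emph{labeling} gives each entry of $T$ a bit. We identify it with the
resulting empirical measure $\hnu$ on $\cZ$. A \emph{block} is a list of
$\lceil C_0k\ell\rceil+K$ independent uniform entries of $T$. For a row $\nu$
and a labeling $\hnu$, define
\[
\Delta_c(u)=\nu(u^{[-c]})-\hnu(u^{[c]}),\qquad
\Viol(\nu,\hnu)=\E_{\text{block }S}\max_{u\in\cU(S)}\Delta_{15}(u)\ \ge0 .
\]
The next lemma plays the role of a counting lemma. Although $\Viol$ involves
only anchors in the pool, it controls the objective of the full row.

\begin{lemma}[Comparison]\label{lem:compare}
With high probability over $T$, every row $\nu$ and every labeling $\hnu$
satisfy
\[
k\,\nu^k(h)\le k\,\hnu^k(h+\delta h^2)+\Lambda\Viol(\nu,\hnu)+\delta .
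\]
\end{lemma}
\begin{proof}
Draw $Z'\sim\nu^K$ and $Z\sim\hnu^K$ independently, and put
$\omega_i=(Z'_1,\dots,Z'_{i-1},Z_{i+1},\dots,Z_K)$. Let $\cU_{Z',Z}$ consist of
zero and the $O(km)$ tests anchored at some $\omega_i$. Define
\[
V=\max_{u\in\cU_{Z',Z}}\Delta_{17}(u),\qquad p=\E\min\{1,KV\}.
\]
We first bound $p$, and then replace $Z$ by $Z'$ one coordinate at a time.

\smallskip\emph{Step 1: bounding $p$.}
Fix a scale $\gamma\le1/K$. Let $F=(F',F'')$ be a pair of lists, each of
$8r_\gamma$ elements of $\cZ$, viewed as empirical measures. Define
\[
g_{Z,F}(Z')=\ones\Bigl[\max_{u\in\cU_{Z',Z}}
\bigl(F'(u^{[-16]})-F''(u^{[16]})\bigr)\ge\tfrac34\gamma\Bigr].
\]
As $Z$ and $F$ range over all possibilities, these functions form a family
$\cG$ that does not depend on $T$, with $\log|\cG|=\Ot(1/(\eta\gamma))$. Now
draw $F'$ from $\nu$ and $F''$ from $\hnu$. For fixed $Z,Z'$,
Fact~\ref{fact:bern} shows that, with high probability,
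\[
\Delta_{17}(u)-\gamma/4\le F'(u^{[-16]})-F''(u^{[16]})
\le\Delta_{15}(u)+\gamma/4\qquad\text{for all }u\in\cU_{Z',Z}.
\]
Consequently
\[
\ones[V\ge\gamma]-\tfrac1m\le\E_Fg_{Z,F}(Z')
\le\ones\Bigl[\max_{u\in\cU_{Z',Z}}\Delta_{15}(u)\ge\gamma/2\Bigr]+\tfrac1m .
\]
Apply Lemma~\ref{lem:transfer} to $\E_Fg_{Z,F}$ and average over $Z$. The list
in that lemma, together with the vertices of $Z$, is a block $S$. Hence
\[
\Pr[V\ge\gamma]\le2\Pr_S\Bigl[\max_{u\in\cU(S)}\Delta_{15}(u)\ge\gamma/2\Bigr]
+\Ot\bigl(k/(\eta\gamma t)\bigr).
\]
Applying the first part of~\eqref{eq:dyadic} to $\min\{V,1/K\}$, and then the
second part, gives
\begin{equation}\label{eq:p}
p\le8K\Viol(\nu,\hnu)+\Ot\bigl(k^2/(\eta t)\bigr).
\end{equation}

\smallskip\emph{Step 2: the interpolation.}
Fix $g\in\{h,h^2\}$ and put $G_j=\bar g(Z'_1,\dots,Z'_j,Z_{j+1},\dots,Z_K)$.
Let $e'_i,v'_i$ be the mean and variance of $\bar g(\cdot,\omega_i)$ under
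$\nu$, and let $e_i,v_i$ be those under $\hnu$. Consider the test anchored at
$\omega_i$ with the sign of $e_i'-e_i$ and with $|a-e_i|\le1/m$. We have
$(e'_i-a)^2\le4|e'_i-e_i|+2m^{-2}$, so this test shows that
\[
V\ge(\tfrac12-17\eta)|e'_i-e_i|-5\eta(v_i+v'_i)-m^{-2}.
\]
Therefore
\begin{equation}\label{eq:drift}
|e'_i-e_i|\le4V+20\eta(v_i+v'_i)+4m^{-2}.
\end{equation}
Put $W=\sum_i\E(v_i+v'_i)$ and
$A=\max_j\E\,\overline{h^2}(Z'_1,\dots,Z'_j,Z_{j+1},\dots,Z_K)$. Since
$g^2\le h^2$, Lemma~\ref{lem:smooth} gives $\E v'_i\le A/(2i)$ and
$\E v_i\le A/(2(K-i+1))$. Thus $W\le\ell A$.

Now write
\[
G_j-G_0=\sum_{i\le j}(e'_i-e_i)+N_j,\qquad
N_j=\sum_{i\le j}(G_i-e'_i)-\sum_{i\le j}(G_{i-1}-e_i).
\]
The term $G_i-e'_i$ has mean zero over $Z'_i$, and the earlier terms of its sum
do not involve $Z'_i$. Likewise $G_{i-1}-e_i$ has mean zero over $Z_i$, and the
later terms of its sum do not involve $Z_i$. So each sum has orthogonal terms,
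$\E N_j=0$, and $\E N_j^2\le2W$.

Let $B$ be the event $KV\ge1$, so that $\Pr[B]\le p$. On $B$ we use
$|G_j-G_0|\le2$, and off $B$ we use~\eqref{eq:drift}. Also
\[
\E[N_j\ones_{B^c}]=-\E[N_j\ones_B]\le\sqrt{2Wp}\le\eta W+p/\eta .
\]
Altogether, with $E=O(p/\eta+K/m^2)$,
\[
\E(G_j-G_0)\le21\eta W+E\le\delta A/4+E .
\]
Taking $g=h^2$ and maximizing over $j$ gives $A\le2\hnu^k(h^2)+2E$. Taking $g=h$
and $j=K$ then gives $\nu^k(h)\le\hnu^k(h+\delta h^2)+2E$. Multiply by $k$ and
use~\eqref{eq:p}. The choice of $\Lambda$ covers the coefficient of $\Viol$,
and the remaining error $\Ot(k^3/(\eta^2t))$ is at most $\delta$.
\end{proof}

\subsection{Building the sketch}

A \emph{strategy} $\pi$ assigns to each block $S$ a distribution $\pi(S)$ on
$\cU(S)$. We also write $\pi$ for the average $\E_S\pi(S)$. Strategies form a
polytope $\Pi$, and $\Viol(\nu,\hnu)=\max_{\pi\in\Pi}\E_{u\sim\pi}\Delta_{15}(u)$.
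Fix $y$ and define
\[
\phi^c_\pi(b)=\min_{x\in\{0,1\}}\bigl\{|x-y_b|/\Lambda+\pi^{[c]}(b,x)\bigr\}.
\]
Since a row can be chosen separately at each $b$,
\begin{equation}\label{eq:support}
\Lambda\,\mu(\phi^c_\pi)=\min_\nu\bigl\{\cost_y(\nu)+\Lambda\,\nu(\pi^{[c]})\bigr\}.
\end{equation}
The only information that we need from outside the pool is an approximation to
these averages.

\begin{lemma}\label{lem:multi}
There is a random string of $\Ot(k^6\delta^{-6})$ bits, containing $T$ and
$X[T]$ and not depending on $y$, with the following property. From the string
and the coordinates of $y$ that it lists, one can compute numbers $\sigma_y(\pi)$
such that, for each fixed $y$, with high probability,
\[
\mu(\phi^{-15}_\pi)-O(\alpha)\le\sigma_y(\pi)\le\mu(\phi^{-1}_\pi)+O(\alpha)
\qquad\text{for all }\pi\in\Pi .
\]
\end{lemma}
\begin{proof}
Assume that Lemma~\ref{lem:pool}(a) holds for $\cU$. Let $\gamma_j=2^{-j}$ for
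$0\le j\le J$, where $\alpha/2<\gamma_J\le\alpha$, and write
$r_j=r_{\gamma_j}$.

\emph{Representatives.}
Consider each list of $r_j$ tests from $\cU(T)$ whose empirical distribution is
$1$-close to some strategy at every $b\in T$, at scale $\gamma_j$. For each such
list choose one such strategy. The chosen strategies form a set $\Pi_j$ with
$\log|\Pi_j|=\Ot(k/(\eta\gamma_j))$. Every $\pi\in\Pi$ is $2$-close on $T$ to
some $\pi_j\in\Pi_j$. All these choices can be made by a fixed rule from $T$ and
$X[T]$. By Lemma~\ref{lem:pool}(a), $\pi$ and $\pi_j$ are $6$-close outside a
set of measure $\Ot(k/(\eta\gamma_jt))$.

\emph{An estimate at one vertex.}
A \emph{record} consists of a vertex $b\sim\mu$ and independent blocks
$S_1,\dots,S_{r_J}$. Given a record and a strategy $\pi$, let
\[
\tilde\pi_j=\frac1{r_j}\sum_{i\le r_j}\pi_j(S_i),\qquad
e_j=\phi^{-8}_{\tilde\pi_j}(b),\qquad
I_j=\bigl[\phi^{-15}_\pi(b)-7\gamma_j,\ \phi^{-1}_\pi(b)+7\gamma_j\bigr].
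\]
Apply Fact~\ref{fact:bern} to the first two moments of $u(b,x)$ under
$\pi_j(S_i)$. It shows that $\tilde\pi_j$ and $\pi_j$ are $1$-close at $b$ with
high probability. If $\tilde\pi_j$ and $\pi$ are $7$-close at $b$, then
$e_j\in I_j$. Hence
\begin{equation}\label{eq:fail}
\Pr[e_j\notin I_j]=\Ot\bigl(k/(\eta\gamma_jt)\bigr).
\end{equation}

Set $p_0=0\in I_0$. For $j\ge1$, let $p_j$ be the point closest to $e_j$ among
those within $7\gamma_j$ of $p_{j-1}$. The interval $I_{j-1}$ is $I_j$ enlarged
by $7\gamma_j$ on each side. So if $p_{j-1}\in I_{j-1}$ and $e_j\in I_j$, then
$p_j\in I_j$. If $j\ge1$ is the first index with $e_j\notin I_j$, then $p_J$ is
still within $28\gamma_j$ of $[\phi_\pi^{-15}(b),\phi_\pi^{-1}(b)]$.
By~\eqref{eq:fail}, the mean of $p_J$ over records is within
$7\gamma_J+\Ot(k/(\eta t))=O(\alpha)$ of
$[\mu(\phi^{-15}_\pi),\mu(\phi^{-1}_\pi)]$.

\emph{Estimating the increments.}
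The increment $p_j-p_{j-1}$ has absolute value at most $7\gamma_j$. It depends
on $\pi$ only through $(\pi_1,\dots,\pi_j)$, which has
$\exp\bigl(\Ot(k/(\eta\gamma_j))\bigr)$ possible values. By Hoeffding's
inequality and a union bound,
\[
n_j=\Ot\Bigl(\frac k{\eta\gamma_j}\cdot\frac{\gamma_j^2}{\alpha^2}\Bigr)
\]
independent records estimate its mean within $\alpha/J$, for all $\pi$ at once,
with high probability. Let $\sigma_y(\pi)$ be the sum of these $J$ estimates.

For a record used at level $j$ we store only $b$, the first $r_j$ blocks, and
the entries of $X$ between $b$ and these blocks. This takes
$\Ot(k/(\eta\gamma_j))$ bits, and together with $X[T]$ and $y_b$ it determines
the increment. Each level therefore takes
$\Ot(k^2/(\eta\alpha)^2)=\Ot(k^6\delta^{-6})$ bits. The same bound covers $T$
and $X[T]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sketch}]
Let $\Theta$ be the string from Lemma~\ref{lem:multi}, and define
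\[
\widehat H_\Theta(y)=\min_{\hnu}\Bigl\{k\,\hnu^k(h+\delta h^2)
+\Lambda\sup_{\pi\in\Pi}\bigl(\sigma_y(\pi)-\hnu(\pi^{[0]})\bigr)\Bigr\},
\]
where $\hnu$ runs over labelings. All terms involving $\hnu$ are determined by
$X[T]$. We work on the events of Lemmas~\ref{lem:compare} and~\ref{lem:multi},
and recall that $\Lambda\alpha=\delta$.

For the lower bound, fix any $\hnu$. By~\eqref{eq:support}, the inequality
$\pi^{[0]}\le\pi^{[15]}$, and the minimax theorem,
\begin{align*}
\Lambda\sup_\pi\bigl(\sigma_y(\pi)-\hnu(\pi^{[0]})\bigr)
&\ge\max_\pi\min_\nu\bigl\{\cost_y(\nu)+\Lambda\,\E_{u\sim\pi}\Delta_{15}(u)\bigr\}-O(\delta)\\
&=\min_\nu\bigl\{\cost_y(\nu)+\Lambda\Viol(\nu,\hnu)\bigr\}-O(\delta).
\end{align*}
Lemma~\ref{lem:compare}, applied to the minimizing row, gives
$\widehat H_\Theta(y)\ge H(y)-O(\delta)$.

For the upper bound, let $\hnu$ label each $b\in T$ by $x_b$. Since $x$ is
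fixed, $\hnu$ is the empirical measure of $t$ independent draws from $\nu_x$.
Fact~\ref{fact:bern} and a union bound give, with high probability,
$\nu_x(u^{[-1]})\le\hnu(u)+\alpha$ for every $u\in\cU$.
By~\eqref{eq:support}, the second term in the braces is then at most
$\cost_y(\nu_x)+O(\delta)$.

For the first term we use Hoeffding's inequality for
$U$-statistics~\cite{Hoeffding}: the average of a bounded function over
$k$-tuples of distinct entries of a $t$-sample deviates from its mean by
$\lambda$ with probability at most $2\exp(-\Omega(\lambda^2\lfloor t/k\rfloor))$.
Tuples with a repeated entry contribute $O(k^2/t)$. So, with high probability,
the first term differs from $k\,\nu_x^k(h+\delta h^2)$ by
$O(k\sqrt{k\ell/t}+k^3/t)=O(\delta)$.
\end{proof}

\subsection{Estimating the optimum from a sample}

We now apply the sketch to the growth of the optimum when a vertex is added.

\begin{theorem}[Subsampling]\label{thm:sub}
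Let $f$ be a smooth rule on $k$ vertices, let $G$ have order $n\ge k$, and let
$v_1,v_2,\dots$ be independent uniform vertices of $G$. For every $m\ge k$,
\[
\E\,\bigl|M(G[v_1,\dots,v_m])-M(G)\bigr|
\le\Ot\bigl((k^6/m)^{1/8}\bigr)+O(k^2/n).
\]
\end{theorem}
\begin{proof}
It is convenient to allow repeated indices. Let $\OPT_m$ be the minimum, over
graphs $X$ on $[m]$, of
\[
\E_{i,j}|X(i,j)-G(v_i,v_j)|+2\,\E_{b_1,\dots,b_k}f(X[b_1,\dots,b_k]),
\]
where all indices are independent and uniform. It differs from
$M(G[v_1,\dots,v_m])$ by $O(k^2/m)$. Changing one $v_i$ changes it by at most
$2/m$, so its variance is $O(1/m)$. It remains to estimate its mean. Taking
$X=J[v_1,\dots,v_m]$ for an optimal repair $J$ of $G$ gives
$\E\OPT_m\le M(G)+O(k^2/m+k^2/n)$.

For the other direction put $\delta_m=(\ell^Ck^6/m)^{1/8}$, with $C$ from
Proposition~\ref{prop:sketch}. We may assume that $m$ is large and
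$\delta_m<1$. We claim that
\begin{equation}\label{eq:greedy}
\E\OPT_{m+1}\le\E\OPT_m+O(\delta_m/m).
\end{equation}
Write $\delta=\delta_m$, so that $\Sigma=\delta^2m$. Let $X$ attain $\OPT_m$,
and let $c$ be its edit term. For a vertex $v$ of $G$, put
$y_v=(G(v,v_b))_{b\in[m]}$. Extend $X$ by giving $v=v_{m+1}$ the adjacencies
$x$. Expanding according to the number of occurrences of the index $m+1$, the
objective changes by
\[
\frac2{m+1}\bigl(\Psi_{y_v}(\nu_x)-c\bigr)+O(k^2/m^2).
\]
Rounding a row independently at each $b$ changes the expected value of $\Psi$
by $O(k^3/m)$. So~\eqref{eq:greedy} follows once we show that
$\E[H(y_v)-c]\le O(\delta)$.

Let $X_i$ be the $i$-th row of the matrix $X$. By the definition of $h$ and by
(S1),
\begin{equation}\label{eq:insample}
\E_i\Psi_{y_{v_i}}(\nu_{X_i})=c,\qquad k\,\E_i\,\nu_{X_i}^k(h^2)\le1 .
\end{equation}
Append to the sketch the integer $H_0=\lfloor\min_\nu k\nu^k(h)\rfloor\in[-k,k]$.
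Every $H(y)$ lies in $[H_0,H_0+2]$. Thus~\eqref{eq:sketch} remains valid when
$\widehat H_\Theta$ is clipped to this interval. Define
$\phi_\Theta(v)=\clip_{[0,2]}(\widehat H_\Theta(y_v)-H_0)$.

For a fixed string $\Theta$, the function $\phi_\Theta$ depends on the sample
only through the at most $\Sigma$ vertices $v_b$ whose indices are listed in
$\Theta$. Condition on these vertices and apply Hoeffding's inequality to the
others. A union bound over the $O(k2^\Sigma)$ strings gives
\[
\E\max_\Theta\bigl(\E_v\phi_\Theta(v)-\E_i\phi_\Theta(v_i)\bigr)
=O\bigl(\sqrt{\Sigma/m}\bigr)=O(\delta).
\]
Now take $\Theta$ to be the random sketch of $X$. Use the lower bound
in~\eqref{eq:sketch} for the fresh vertex, and the upper bound with $x=X_i$ for
each $v_i$. Failures of~\eqref{eq:sketch} contribute $O(1/m)$ because of the
clipping. With~\eqref{eq:insample}, this proves $\E[H(y_v)-c]\le O(\delta)$ and
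hence~\eqref{eq:greedy}.

Summing~\eqref{eq:greedy} gives $\E\OPT_{m'}\le\E\OPT_m+O(\delta_m)$ for all
$m'\ge m$. As $m'\to\infty$, the frequencies of the vertices of $G$ in the sample
tend to $1/n$. Choose one occurrence of each vertex uniformly at random, and
restrict an optimal $X$ to these occurrences. This gives a repair of $G$ with
expected objective at most $\OPT_{m'}+O(k^2/n)+o(1)$. Therefore
$M(G)\le\E\OPT_m+O(\delta_m+k^2/n)$.
\end{proof}

Reading the whole sample would take about $k^{12}$ queries. The next lemma
shows that a sparse random set of pairs is enough.

\begin{lemma}[Sparse queries]\label{lem:edges}
Let $0<\delta<1$ and $m\ge\max\{4k,1/\delta\}$. For a graph $G$ on $[m]$, the
value $M(G)$ can be estimated within $O(\delta)$, with probability $0.9$, from
$\Ot(mk^3\delta^{-4})$ non-adaptive queries.
\end{lemma}
\begin{proof}
Write $\ip AB$ for the mean of $A(e)B(e)$ over pairs $e$. As in~\cite{CS}, an
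\emph{edge test} is specified by a graph on the positions $3,\dots,k$ and by
giving each vertex of $[m]$ either a vector of adjacencies to these positions
or the symbol $\bot$. Its value $A(ij)$ is the change in $f$ caused by adding
the edge $12$, when positions $1$ and $2$ carry the vectors of $i$ and $j$. It
is $0$ if either vertex has the symbol $\bot$. There are $2^{O(mk)}$ edge tests,
and zero is one of them.

Put $\eta=\delta/(20\ell)$. Let $X$ be a graph, and let $W$ have edge weights in
$[0,1]$. Extend $d$ and $\rej$ to $W$ by rounding its edges independently, so
that $M(G)\le d(G,W)+2\rej(W)$. Define
\[
\Gamma(W)=\max_A\bigl\{\ip{W-X}A-\eta\ip{|W-X|}{A^2}\bigr\}\ge0 .
\]
We first show that
\begin{equation}\label{eq:edgecompare}
\rej(W)\le\rej(X)+k^2\Gamma(W)+O(\delta).
\end{equation}
Let $W_\lambda=X+\lambda(W-X)$. Round $W_\lambda$ and choose $k-2$ distinct
random vertices for the positions $3,\dots,k$. Give them the symbol $\bot$, and
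give every other vertex its rounded adjacencies to them. This defines a random
edge test $A$. With $\kappa=\binom k2\binom m2/\binom{m-k+2}2\le k^2$,
\[
\frac d{d\lambda}\rej(W_\lambda)=\kappa\,\E\ip{W-X}A,\qquad
\kappa\,\E\ip{W_\lambda(1-W_\lambda)}{A^2}\le\frac12,
\]
where the inequality is (S2). Since $X$ is $0/1$-valued,
$W_\lambda(1-W_\lambda)\ge\lambda(1-\lambda)|W-X|$. The derivative is therefore
at most $k^2\Gamma(W)+\min\{k^2,\eta/(\lambda(1-\lambda))\}$. Integrating
gives~\eqref{eq:edgecompare}.

Let $r=\lceil C_0k^2\ell/(\eta\delta)\rceil$. Let $\cF$ consist of the functions
$\clip_{[-1,1]}(L)$, where $L$ is $2k^2$ times the average of $r$ edge tests.
Then $\log|\cF|=\Ot(mk^3\delta^{-2})$. Querying $\Ot(mk^3\delta^{-4})$ random
pairs estimates $\ip GF$ within $\delta$ for all $F\in\cF$, with probability
$0.9$. The algorithm finds any graph $G'$ whose inner products are within
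$\delta$ of these estimates, and outputs $M(G')$. On success,
$|\ip{G-G'}F|\le2\delta$ for all $F\in\cF$. By symmetry it suffices to deduce
that $M(G)\le M(G')+O(\delta)$.

Let $X$ attain $M(G')$, and let $\pi$ be a distribution on edge tests. By
Fact~\ref{fact:bern}, some $L$ as above satisfies
$|L-2k^2\E_\pi A|\le2k^2\eta\,\E_\pi A^2+2\delta$ on every pair. Choose
$W(e)\in\{0,1\}$ to minimize $|W(e)-G(e)|+L(e)W(e)$. For $g\in\{0,1\}$ and real
$\lambda$,
\[
\min_{w\in\{0,1\}}\{|w-g|+\lambda w\}=\min\{0,1+\lambda\}+g\clip_{[-1,1]}(\lambda).
\]
Replacing $G$ by $G'$ thus changes the average minimum by at most $2\delta$, and
so $d(G,W)+\ip LW\le d(G',X)+\ip LX+2\delta$. It follows that
\[
d(G,W)+2k^2\,\E_\pi\bigl[\ip{W-X}A-\eta\ip{|W-X|}{A^2}\bigr]\le d(G',X)+4\delta .
\]
The left side is affine in $\pi$, and it is affine in the weighted graph $W$
because $X$ is $0/1$-valued. By the minimax theorem, a single weighted $W$
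satisfies $d(G,W)+2k^2\Gamma(W)\le d(G',X)+4\delta$. Now
apply~\eqref{eq:edgecompare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k$ from Proposition~\ref{prop:normal}, and let $\delta$ be a small constant
multiple of $\varepsilon$. If $\cP$ has no member of order $n$, output $1$. If
$n\le k^2/\delta$, query all pairs and output the exact distance. Otherwise let
$f$ be the rule for order $n$.

Draw $m=\Ot(k^6\delta^{-8})$ independent uniform vertices, with $m$ large enough
that the bound in Theorem~\ref{thm:sub} is $O(\delta)$. Apply
Lemma~\ref{lem:edges} to the graph $G[v_1,\dots,v_m]$. By Markov's inequality,
with probability at least $0.8$ the resulting number $\widehat M$ is within
$\varepsilon/4$ of $M(G)$. By Proposition~\ref{prop:normal},
$\widehat M+\varepsilon/2$ is then within $\varepsilon$ of $\dist(G,\cP)$. The
algorithm is non-adaptive and makes
$\Ot(mk^3\delta^{-4})=\Ot(s^9\varepsilon^{-12})$ queries.
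\end{proof}

\subsection{The lower bound}\label{sec:lower}

Notation in this subsection is independent of the preceding proofs. Let
$p\in[q^3,2q^3]$ be prime and let $d=\lfloor p/10\rfloor$. From now on $\Ot$
hides powers of $\log p$. We build the hard inputs first, then a test, and
finally a property.

\paragraph{Hidden equations.}
Encode the elements of $\FF_p$ by applying an asymptotically good binary linear
code to their binary expansions. Let $\cC\subseteq\{0,1\}^N$, with
$p\le N=O(p\log p)$, consist of the encoded evaluation tables of the polynomials
of degree less than $d$ over $\FF_p$. Distinct words of $\cC$ differ in more
than $2\delta N$ bits, for an absolute constant $\delta>0$. We identify words
with polynomials and write $\lead(y)$ for the coefficient of degree $d-1$. For
$v=(i,j)\in\FF_p^2$, let
\[
\cV_v=\{(y,a,b)\in\cC^3:\lead(y)=a(j)+b(i)\}.
\]
By fast interpolation~\cite{GG}, membership in $\cV_v$ is decided by a circuit
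of size $\Ot(p)$.

An \emph{input} is a family $\mathbf y=(y_v)_{v\in\FF_p^2}$ of words of $\cC$.
Under the distribution NO, the words are independent and uniform. Under YES, we
first choose independent uniform $a_i,b_j\in\cC$. We then choose the $y_v$
independently and uniformly subject to $(y_v,a_i,b_j)\in\cV_v$. Call
$\mathbf y$ \emph{far} if, for all strings $A_i,B_j\in\{0,1\}^N$, at least half
of the triples $(y_v,A_i,B_j)$ are at Hamming distance at least $\delta N$ from
$\cV_v$.

\begin{lemma}\label{lem:hard}
A NO input is far with probability $1-o(1)$. An adaptive algorithm that reads
fewer than $d^3$ bits, or reads from fewer than $d^2$ words, has the same output
distribution under YES and NO.
\end{lemma}
\begin{proof}
Let $a_i,b_j$ be words of $\cC$ nearest to $A_i,B_j$. If $(y_v,A_i,B_j)$ is at
distance less than $\delta N$ from $\cV_v$, then unique decoding gives
$\lead(y_v)=a_i(j)+b_j(i)$. Under NO, the probability that some choice of the
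$a_i,b_j$ satisfies half of these equations is at most
$p^{2pd}2^{p^2}p^{-p^2/2}=o(1)$.

Consider a nonzero linear relation
$\sum c_{ij}\lead(y_{ij})=0$ that holds identically under YES. Every row and
column of $(c_{ij})$ must be orthogonal to all polynomials of degree less than
$d$. A nonzero vector with this property has more than $d$ nonzero entries, so
$(c_{ij})$ has more than $d^2$ nonzero entries. Hence any $d^2$ of the values
$\lead(y_v)$ are independent and uniform.

Now fix a set of bit positions meeting either bound in the statement. Fewer
than $d^2$ words have $d$ or more of their field symbols touched. In every other
word, the touched symbols are uniform and independent of the leading
coefficient. So the bits have the same joint law under YES and NO. It follows
that each transcript of the algorithm has the same probability under both.
\end{proof}

\paragraph{Constraints on two bits.}
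We use quasilinear PCPs of proximity, with each constant-size check written as
a $3$-CNF formula.

\begin{theorem}[Ben-Sasson--Sudan~\cite{BS}, Dinur~{\cite[Corollary~8.4]{Dinur}}]\label{thm:pcpp}
For each $\delta'>0$ there are $c',C'>0$ with the following property. For every
Boolean circuit $\Phi$ of size $S\ge2$, counting its inputs, there is a $3$-CNF
formula on the inputs and on auxiliary variables, with $O(S\log^{C'}S)$ clauses.
Every input accepted by $\Phi$ extends to a satisfying assignment. If an input
has relative Hamming distance at least $\delta'$ from $\Phi^{-1}(1)$, then every
extension violates at least a fraction $c'$ of the clauses.
\end{theorem}

A triple of vertices will let us see only two bits of a proof. We therefore
pass to two-bit constraints, at the price of imperfect completeness.

\begin{lemma}\label{lem:two}
There are absolute constants $\Delta,c>0$ and an integer $L=\Ot(p)$ with $L>3N$
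such that the following holds. For each $v$ there are a number $\beta_v$ and a
system of two-bit constraints on $3N$ input bits, $L$ \emph{left} variables and
$L$ \emph{right} variables.
\begin{enumerate}[label=(\alph*)]
\item The constraint graph is simple and has maximum degree at most $\Delta$.
Each constraint joins a left variable to a right variable or to an input bit.
Input bit number $u$ is joined only to left variable number $u$.
\item Every assignment violates at least $\beta_v$ constraints, and every input
in $\cV_v$ has an extension violating exactly $\beta_v$.
\item If the input is at distance at least $\delta N/2$ from $\cV_v$, then every
extension violates at least $\beta_v+cN$ constraints.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:pcpp} to $\cV_v$ with $\delta'=\delta/12$, and repeat
the clauses so that there are $Q\ge N$ of them. Give each clause three private
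copies of its variables. Replace it by the gadget of Garey, Johnson and
Stockmeyer~\cite{GJS}, which has ten constraints on at most two bits and one
new variable. The least number of violated constraints in the gadget is three
if the clause is satisfied, and four otherwise. Put $\beta_v=3Q$.

Tie each input bit by an equality constraint to one additional copy. As
in~\cite{PY}, connect the copies of each variable by equality constraints along
a bounded-degree multigraph of edge expansion at least $1$. Part (b) is
immediate. Suppose that an assignment violates $\beta_v+e$ constraints, and
give each original variable the majority value of its copies. The number of
minority copies is at most the number of violated expander constraints. So the
majority assignment violates at most $e$ clauses and differs from the input in
at most $e$ bits. Under the hypothesis of (c), this forces
$e\ge\min\{\delta/4,c'\}N$.

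Declare all copies and gadget variables to be left variables. In each constraint
between two left variables, replace one endpoint by a private right variable,
tied to that endpoint by an equality. Attach each one-bit constraint to a
private dummy right variable. This preserves the least number of violations for
each input. Renumbering and padding give (a).
\end{proof}

\paragraph{Placing the constraints on triples.}
Number the variables by $\mathbb Z_L$, and identify $\FF_p$ with
$\{0,\dots,p-1\}\subset\mathbb Z_L$. We use three disjoint sets of \emph{types}:
\[
\mathsf V=\FF_p^2,\qquad\mathsf U=\mathbb Z_L,\qquad
\mathsf W=\{\mathsf r,\mathsf y,\mathsf a,\mathsf b\}\times\mathbb Z_L .
\]
A \emph{table} is a graph on the types. Fix a shift $\sigma_v\in\mathbb Z_L$ for
each $v=(i,j)$. A constraint of $v$ with left variable $u$ is placed on a triple
$(v,u,w)$, called a \emph{check}. Its left variable is stored in the pair $vu$,
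and its other bit is stored as follows.
\begin{center}
\begin{tabular}{lll}
other bit & type $w$ & stored in the pair\\\hline
right variable number $r$ & $(\mathsf r,r+\sigma_v)$ & $vw$\\
a bit of $y$ & $(\mathsf y,u+\sigma_v)$ & $vw$\\
a bit of $a$ & $(\mathsf a,u+i)$ & $uw$\\
a bit of $b$ & $(\mathsf b,u+j)$ & $uw$
\end{tabular}
\end{center}
Thus a table specifies strings $y'_v$, $A_i$ and $B_j$, and for each $v$ an
extension of the input $(y'_v,A_i,B_j)$. The string $A_i$ is shared by all $v$
with first coordinate $i$, and similarly for $B_j$.

Put $\rho=3\Delta/p$. We can choose the shifts so that
\begin{equation}\label{eq:spread}
\parbox{0.8\textwidth}{given any two of $v,u,w$, a uniformly random third type
completes a check with probability at most $\rho$.}
\end{equation}
When $v$ is given, this follows from the degree bound. When $u$ and $w$ are given
and $w$ has kind $\mathsf a$ or $\mathsf b$, one coordinate of $v$ is determined.
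For the other two kinds, choose the shifts independently at random. The number
of $v$ that complete a given pair $(u,w)$ is then a sum of independent indicators
with mean at most $\Delta p$. By Chernoff's bound, with positive probability all
these numbers are at most $3\Delta p$.

Let $\val$ of a table be the probability that a uniform triple in
$\mathsf V\times\mathsf U\times\mathsf W$ is a violated check. Set
\[
\beta=\frac{\E_v\beta_v}{4L^2},\qquad\zeta=\frac{cN}{16L^2\rho}.
\]
Then $1/\zeta=\Ot(1)$, and by decreasing $c$ we may assume $\zeta\le1$.

\paragraph{The graphs.}
Let $\theta$ be a small constant multiple of $\zeta$. We choose $\alpha$ and then
$\kappa$, each the reciprocal of an integer of size $\Ot(1)$, small enough for
the estimates below. Put $\varepsilon=25\kappa^2$. For an input $\mathbf y$, and
any large $n$ for which the following sizes are integers, define an $n$-vertex
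graph $G_{\mathbf y}$. It has $R=O(\log p)$ \emph{classes}.
\begin{itemize}
\item There are five \emph{small} classes of size $\kappa n$, for the types
$\mathsf V$, $\mathsf U$, and the kinds $\mathsf r,\mathsf a,\mathsf b$. There is
one class of size $\alpha n$ for the kind $\mathsf y$. Each of these six classes
is divided equally among its types.
\item There are $R-6$ \emph{reference} classes of size $\alpha n$. Name the types
by distinct strings of $R-6$ bits. A typed vertex is joined to the whole $r$-th
reference class exactly when bit $r$ of its name is $1$.
\item The remaining vertices form a clique. For $1\le r\le R$, class number $r$
is joined to a fixed set of $rn/(2R)$ clique vertices.
\item All pairs between the types $v$ and $(\mathsf y,u+\sigma_v)$ carry bit $u$
of $y_v$. Every pair not mentioned so far is a non-edge.
\end{itemize}
For a graph $J$ with at least one edge, let $\pi_J$ be the distribution that
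chooses a vertex with probability proportional to its degree.

\begin{lemma}\label{lem:test}
There is an algorithm that draws $q_0=\Ot(p^{1/3})$ vertices from $\pi_J$, makes
at most $q_0$ queries among them, and behaves as follows.
\begin{enumerate}[label=(\alph*)]
\item If $\mathbf y$ is in the support of YES, then it rejects some graph within
distance $\varepsilon$ of $G_{\mathbf y}$ with probability at most $0.1$.
\item If $\mathbf y$ is far, then it rejects every graph within distance
$4\varepsilon$ of $G_{\mathbf y}$ with probability at least $0.9$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J$ be within distance $4\varepsilon$ of $G_{\mathbf y}$, so that at most
$50\kappa^2n^2$ pairs are changed. Classes and types always refer to
$G_{\mathbf y}$. Choose a uniform representative of each type, and let
$\val(J)$ be the expected value of the table that $J$ induces on them.

\emph{The values.}
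In case (a), write the words $a_i,b_j$ and the extensions from
Lemma~\ref{lem:two}(b) into the corresponding pairs. Only pairs inside the union
of the small classes change. So the resulting \emph{honest} graph $J$ is within
distance $\varepsilon$ of $G_{\mathbf y}$, and $\val(J)=\beta$.

In case (b), the expected Hamming distance between $y'_v$ and $y_v$, averaged
over $v$, is at most $50L\kappa/\alpha\le\delta N/8$. In expectation, at most a
quarter of the $v$ have this distance at least $\delta N/2$. Since $\mathbf y$
is far, in expectation Lemma~\ref{lem:two}(c) applies to at least a quarter of
the $v$. Hence $\val(J)\ge\beta+\zeta\rho$.

\emph{Drawing typed vertices.}
Call a vertex \emph{damaged} if more than $\sqrt\kappa\,n$ of its pairs are
changed. There are at most $100\kappa^{3/2}n$ damaged vertices, which is an
$O(\sqrt\kappa)$ fraction of the size of any class. The distribution $\pi_J$ is
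within total variation distance $O(R\alpha)$ of uniform. The neighborhood of an
undamaged vertex in class $r$ therefore has $\pi_J$-measure
$r/(2R)+O(R\alpha+\sqrt\kappa)$, while that of an undamaged clique vertex has
measure at least $0.9$. So $\Ot(1)$ samples and queries identify the class of an
undamaged vertex, with error probability $p^{-3}$.

To draw from a given class, sample from $\pi_J$ until a vertex is assigned to
that class, and reject if $\Ot(1)$ attempts fail. Undamaged degrees within a
class agree up to a factor $1+O(R^2\alpha+R\sqrt\kappa)$. To decode the type of
the vertex, query it against a fresh draw from each reference class. For an
undamaged vertex, at most a $\sqrt\kappa/\alpha$ fraction of each reference class
gives the wrong bit.

A \emph{draw} is a vertex obtained in this way together with its decoded type.
An \emph{ideal draw} is a uniform vertex of the class together with its true
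type. For small enough $\alpha$ and $\kappa$, their laws are within total
variation distance $\theta$. If $J$ is honest, then no vertex is damaged and no
reference pair is changed. In that case the law of a draw is within $p^{-2}$ of
a law that is pointwise at most $1+\theta$ times the ideal one.

\emph{One round.}
Choose $s=\Ot(p^{1/3})$ with $\theta/2\le s^3\rho\le\theta$. Make $s$ independent
draws for each of $\mathsf V$, $\mathsf U$ and $\mathsf W$, choosing a uniform
kind for each draw from $\mathsf W$. Without further queries, determine which of
the $s^3$ triples have decoded types forming a check. Accept if there is none,
and reject if there are two or more. If there is exactly one, query its two
pairs and reject when the constraint is violated.

For ideal draws, the expected number of violated checks is $s^3\val(J)\le\theta$.
Of two distinct triples, the second contains a draw that is not in the first.
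By~\eqref{eq:spread}, the expected number of ordered pairs of distinct checks is
thus at most $(s^3\rho)^2\le\theta^2$. For honest $J$, the round rejects with
probability at most
\[
(1+\theta)^3s^3\beta+(1+\theta)^6\theta^2+3sp^{-2}=s^3\beta+O(\theta^2).
\]
In case (b), couple each draw with an ideal one, independently, so that they
disagree with probability at most $\theta$. By~\eqref{eq:spread}, the expected
number of ideal checks containing a draw that disagrees is at most $3\theta^2$.
The round rejects whenever some violated ideal check contains no such draw. By
inclusion--exclusion, it rejects with probability at least
\[
s^3\val(J)-4\theta^2\ge s^3\beta+\zeta\theta/2-4\theta^2 .
\]
The two bounds differ by at least $\zeta\theta/4$. Running $\Ot(1)$ rounds and
comparing the rejection frequency with a threshold proves the lemma.
\end{proof}

\paragraph{From the test to a property.}
It remains to find a testable property that contains the honest graphs and
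excludes those in Lemma~\ref{lem:test}(b). This is why we sampled by degree.
Isolating a few random vertices hardly affects the test, but it lowers the edge
density. Let $r(J)$ be the rejection probability in Lemma~\ref{lem:test}, with
$r(J)=0$ if $J$ has no edges. Let $e(J)$ be the edge density, and put
\[
\Phi(J)=r(J)+e(J)/4,\qquad
\cP=\{J:\ |V(J)|<q_0^4\ \text{ or }\ \Phi(J)\le1/2\}.
\]

\begin{lemma}\label{lem:property}
For every $\eta\in(0,1)$, $\cP$ has an $\eta$-tester making
$q_0\poly(1/\eta)$ queries.
\end{lemma}
\begin{proof}
Accept if $n<q_0^4$. Let $Q=\lceil Cq_0\eta^{-3}\rceil$ for a large constant $C$.
If $q_0^4\le n\le CQ^2\eta^{-2}$, then $n=O(\eta^{-16})$ and we read the whole
graph. So assume that $n>CQ^2\eta^{-2}$.

Draw $Q$ independent uniform ordered pairs. Run the test on the first endpoints
of the first $q_0$ pairs that are edges, and reject if there are too few. Let
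$r_Q(J)$ be the rejection probability. Then $r_Q(J)\ge r(J)$ always, and
$r_Q(J)\le r(J)+\eta^2/200$ whenever $e(J)\ge\eta/4$.

Suppose that $\dist(J,\cP)\ge\eta$. The edgeless graph is in $\cP$, so
$e(J)\ge\eta$. Isolate a uniformly random set of $\lceil\eta n/4\rceil$ vertices.
Call the result $J'$, and let $A$ be the set of the other vertices. Since
$d(J,J')<\eta$, we always have $\Phi(J')>1/2$. On the other hand,
$\E\,e(J')\le e(J)-\eta^2/4$. Moreover $r(J')=r(J[A])$, and a tuple of distinct
uniform vertices of the random set $A$ is a tuple of distinct uniform vertices
of $J$. Therefore
\[
\E\,r(J')\le\E\,r_Q(J[A])\le r_Q(J)+O(Q^2/n)\le r(J)+\eta^2/100 .
\]
It follows that $\Phi(J)>1/2+\eta^2/16-\eta^2/100>1/2+\eta^2/20$.

The tester first estimates $e(J)$ within $\eta/4$, and accepts if the estimate
is below $\eta/2$. Otherwise it estimates $r_Q(J)+e(J)/4$ within $\eta^2/100$,
and accepts exactly when this estimate is at most $1/2+\eta^2/40$. This takes
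$O(Q\eta^{-4})$ queries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We have $q_0=\Ot(q)$ and $1/\varepsilon=\Ot(1)$, so
Lemma~\ref{lem:property} gives (i). Take $n\ge q_0^4$. By
Lemma~\ref{lem:test}, $\dist(G_{\mathbf y},\cP)\le\varepsilon$ for every YES
input, while $\dist(G_{\mathbf y},\cP)>4\varepsilon$ for every far input. So an
$\varepsilon$-estimator outputs a value at most $2\varepsilon$ with probability
at least $2/3$ under YES, and at most $1/3+o(1)$ under NO.

Each query to $G_{\mathbf y}$ reveals at most one bit of $\mathbf y$, and it
reveals a bit of $y_v$ only if it involves a vertex of type $v$. By
Lemma~\ref{lem:hard}, the estimator has query complexity at least
$d^3=\Omega(q^9)$ and sample complexity at least $d^2=\Omega(q^6)$.
\end{proof}

\end{document}
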